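\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\CDloc}{\mathsf{CD}^*_{\mathrm{loc}}}
\newcommand{\OptGeo}{\mathsf{OptGeo}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Sm}{\mathcal S_\m}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
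\newtheorem{remark}[theorem]{Remark}

\title{The globalization theorem for the curvature-dimension condition in negative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the reduced curvature-dimension condition $\CD^*(K,N)$ implies the full condition $\CD(K,N)$, for every $K\in\R$ and $N<0$, on essentially non-branching spaces with a quasi-Radon reference measure. It suffices to assume the reduced condition locally, provided that the measures of finite entropy form a geodesic space. Local compactness is not needed. On a geodesic space with a Radon measure the proviso can be dropped, while a counterexample shows that it cannot be dropped for general quasi-Radon measures. We also prove uniqueness of the optimal plan between absolutely continuous marginals.
\end{abstract}

\tableofcontents

\section{Introduction}

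The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{Sturm} and Lott--Villani \cite{LV}, and its reduced version $\CD^*(K,N)$ due to Bacher--Sturm \cite{BS}, were extended to $N<0$ by Ohta \cite{Ohta16}. Spaces of negative dimension need not be locally compact, and their reference measure may have infinite mass around the points of a negligible singular set. A framework that allows this, based on quasi-Radon measures, was set up by Magnabosco--Rigoni--Sosa \cite{MRS}. In this paper we study whether $\CD(K,N)$ can be checked locally in that framework.

For positive $N$ the question is well understood. On non-branching spaces, local-to-global theorems were proved by Sturm \cite{Sturm} for $N=\infty$, by Villani \cite{Villani} for $K=0$, and by Bacher--Sturm \cite{BS} for the reduced condition. Rajala \cite{Rajala} showed that some restriction on branching is necessary. For $1<N<\infty$, Cavalletti--Milman \cite{CMi} proved that the local, the reduced and the full condition are equivalent on essentially non-branching length spaces of finite measure. Li \cite{Li} extended this to locally finite measures.

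For $N<0$ the best result known to us is due to Magnabosco--Rigoni \cite[Theorem 4.4]{MR}. They prove that the condition $\CD^*(K-,N)$ globalizes on essentially non-branching spaces under two further assumptions: the space is locally compact, and the set $\Prob_N^*(\X,\m)$ of boundedly supported measures of finite entropy is geodesic. For $K\geq0$ they also obtain $\CD^*(K,N)$. They remark that an analogue of the Cavalletti--Milman theorem appears to be out of reach, because of the singularities of the measure.

We prove this analogue (Theorem \ref{thm:main} and Corollary \ref{cor:equiv}). On an essentially non-branching space for which $\Prob_N^*(\X,\m)$ is geodesic, the local $\CD^*(K-,N)$ condition implies the full global condition $\CD(K,N)$. This holds for all $K\in\R$ and $N<0$, for every quasi-Radon measure, and without local compactness. We then turn to the assumption on $\Prob_N^*(\X,\m)$. On a geodesic space it is superfluous if $\m$ is Radon, again without local compactness. It is also superfluous on a locally compact length space whose singular set is $\mathcal H^1$-negligible. It cannot be removed in general: we construct a proper, geodesic, non-branching space that satisfies $\CD(0,N)$ locally but not globally (Theorem \ref{thm:example}).

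We also address the Monge problem. Following Gigli \cite{Gigli}, it is shown in \cite[Section 3]{MR} that geodesics in $\Prob_N^*(\X,\m)$ are unique, and that some optimal plan between two absolutely continuous marginals is induced by a map. We show that there is no other optimal plan (Theorem \ref{thm:monge}).

The proof of the full inequality owes much to earlier work. Cutting a transport along the level sets of a Kantorovich potential is an idea of Cavalletti \cite{Cav}. The second time derivative of the Hopf--Lax potentials, the inequality it satisfies along a geodesic, and the change-of-variables formula \eqref{eq:needle} were discovered in \cite{CMi}. Testing the condition with affine transports along rays is taken from Cavalletti--Mondino \cite{CMo}. However, the proofs in \cite{CMi} rely on properness and on the measure contraction property, and neither is available here. We derive \eqref{eq:needle} instead from a one-dimensional change of the time variable, and conclude by a single application of H\"older's inequality. To remove the assumption on $\Prob_N^*(\X,\m)$ we run Birkhoff's curve shortening in the Wasserstein space, near an almost minimal counterexample. This last device is modelled on the globalization theorem for Alexandrov spaces \cite{BGP}.

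\section{Setting and preliminary results}

\subsection{Metric measure spaces and Wasserstein geodesics}

Throughout, $(\X,\di)$ is complete and separable, and $\m$ is a quasi-Radon measure with full support. We only use the following property \cite{MRS}: the closed set $\Sm$ of points having no neighborhood of finite measure is $\m$-negligible. In particular $\m$ is $\sigma$-finite, and it is Radon exactly when $\Sm=\emptyset$.

Let $(\Prob_2(\X),W_2)$ be the Wasserstein space and $\Prob_{ac}(\X,\m)$ its subset of absolutely continuous measures. We write $\Geo(\X)$ for the space of constant speed minimizing geodesics $\gamma\colon[0,1]\to\X$, and we set $e_t(\gamma)=\gamma_t$ and $\ell(\gamma)=\di(\gamma_0,\gamma_1)$. The set $\OptGeo(\mu_0,\mu_1)$ of optimal geodesic plans consists of the probability measures $\ppi$ on $\Geo(\X)$ for which $(e_0,e_1)_\#\ppi$ is an optimal coupling of $\mu_0$ and $\mu_1$. We write $\mu_t=(e_t)_\#\ppi$, and $\rho_t$ for its density when there is one. The normalized restriction of $\ppi$ to a set $\Gamma$ is denoted by $\ppi_\Gamma$.

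We use some standard facts \cite{Lisini,Villani}. Every $W_2$-geodesic comes from an optimal geodesic plan. Optimality is preserved by reweighting with a bounded density and by restricting to a time interval. Any gluing of optimal geodesic plans between consecutive points of a $W_2$-geodesic is an optimal geodesic plan.

\begin{definition}
A \emph{test measure} is a probability measure with bounded density and compact support contained in $\X\setminus\Sm$. An optimal geodesic plan is \emph{regular} if $\mu_t\ll\m$ for every $t\in[0,1]$. A pair $(x,y)\in\X^2$ is \emph{good} if there are open sets $U\ni x$ and $V\ni y$ such that any two test measures, supported in $U$ and $V$ respectively, are joined by a regular plan.
\end{definition}

The good pairs form an open subset of $\X^2$.

\begin{lemma}\label{lem:glue}
Let $q$ be an optimal coupling of $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$, concentrated on an open set $\mathcal O$ of good pairs. Then there is a regular $\ppi\in\OptGeo(\mu_0,\mu_1)$ with $(\gamma_0,\gamma_1)\in\mathcal O$ for $\ppi$-a.e.\ $\gamma$.
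\end{lemma}

\begin{proof}
Cover $q$-almost all of $\mathcal O$ by countably many disjoint compact subsets of $(\X\setminus\Sm)^2$. We can arrange that $\rho_0(x)$ and $\rho_1(y)$ are bounded on each of them, and that each lies in a product $U\times V\subset\mathcal O$ as in the definition. The normalized restrictions of $q$ to these sets are optimal couplings of test measures. Replace each by a regular plan with the same marginals, and sum with the original weights. The sum has the same marginals and the same cost as $q$.
\end{proof}

\subsection{Curvature-dimension conditions for $N<0$}

Fix $K\in\R$ and $N<0$. The R\'enyi entropy is $S_{N,\m}(\mu)=\int\rho^{-1/N}\de\mu$ if $\mu=\rho\m$, and $+\infty$ if $\mu\not\ll\m$. Let $\Prob_N^*(\X,\m)$ be the set of boundedly supported probability measures of finite entropy. It contains the test measures.

Let $\mathfrak s_\kappa$ solve $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$. For $t\in(0,1)$ set
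\[
\sigma^{(t)}_{K,N}(\theta)=\frac{\mathfrak s_{K/N}(t\theta)}{\mathfrak s_{K/N}(\theta)},\qquad
\tau^{(t)}_{K,N}(\theta)=t^{1/N}\sigma^{(t)}_{K,N-1}(\theta)^{1-1/N},
\]
with $\sigma_{K,N}^{(t)}(0)=t$, and $\sigma^{(t)}_{K,N}(\theta)=\infty$ if $K\theta^2\le N\pi^2$. Thus $\tau^{(t)}_{K,N}(\theta)$ is finite exactly when $\theta<D_{K,N}$, where
\[
D_{K,N}=\pi\sqrt{(N-1)/K}\ \text{ if }K<0,\qquad D_{K,N}=\infty\ \text{ if }K\ge0 .
\]
One has $\tau^{(t)}_{K,N}\le\sigma^{(t)}_{K,N}\le\sigma^{(t)}_{K',N}$ for $K'<K$, see \cite{Ohta16}. For a coupling $q$ of $\rho_0\m$ and $\rho_1\m$ put
\[
T^{(t)}_{K,N}(q|\m)=\int\Big[\tau^{(1-t)}_{K,N}(\di(x,y))\rho_0(x)^{-1/N}+\tau^{(t)}_{K,N}(\di(x,y))\rho_1(y)^{-1/N}\Big]\de q(x,y),
\]
and define $R^{(t)}_{K,N}(q|\m)$ in the same way with $\sigma$ in place of $\tau$.

\begin{definition}\label{def:CD}
The space $(\X,\di,\m)$ satisfies:
\begin{itemize}
\item $\CD(K,N)$, as in \cite{Ohta16}, if any $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$ admit an optimal coupling $q$ and a $W_2$-geodesic $(\mu_t)$ with $S_{N',\m}(\mu_t)\le T^{(t)}_{K,N'}(q|\m)$ for all $t\in(0,1)$ and $N'\in[N,0)$;
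\item $\CD^*(K,N)$, as in \cite{MR}, if any $\mu_0,\mu_1\in\Prob_N^*(\X,\m)$ admit an optimal coupling $q$ and a $W_2$-geodesic $(\mu_t)\subset\Prob_N^*(\X,\m)$ with $S_{N',\m}(\mu_t)\le R^{(t)}_{K,N'}(q|\m)$ for all $t\in(0,1)$ and $N'\in[N,0)$;
\item $\CD^*(K-,N)$ if it satisfies $\CD^*(K',N)$ for all $K'<K$;
\item $\CDloc(K-,N)$ if, for each $K'<K$, every point has a neighborhood $U$ such that any two test measures supported in $U$ admit an optimal coupling $q$ and a $W_2$-geodesic $(\mu_t)$ with $S_{N,\m}(\mu_t)\le R^{(t)}_{K',N}(q|\m)$ for all $t\in(0,1)$.
\end{itemize}
\end{definition}

The last condition follows from the local version of any of the other three. It implies that every pair $(x,x)$ is good. If $\Prob_N^*(\X,\m)$ is geodesic, then all pairs are good.

We say that a continuous function $f\geq0$ on an open interval is \emph{of class $\mathcal C(\kappa)$} if $f''+\kappa f\ge0$ in the sense of distributions. Equivalently, $\varphi''+\kappa\varphi\geq0$ at every point where a $C^2$ function $\varphi$ touches $f$ from above. For $\kappa=K/N$, another equivalent condition is
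\begin{equation}\label{eq:three}
f((1-\lambda)t_0+\lambda t_1)\le\sigma_{K,N}^{(1-\lambda)}(t_1-t_0)f(t_0)+\sigma_{K,N}^{(\lambda)}(t_1-t_0)f(t_1)
\end{equation}
whenever $t_0<t_1$, $\lambda\in(0,1)$ and the coefficients are finite. If a function on a dense subset satisfies \eqref{eq:three} whenever $t_1-t_0$ is small, then it is the restriction of a function of class $\mathcal C(K/N)$. These classical facts reduce to ordinary convexity after dividing by a positive solution of $f''+\kappa f=0$ and changing variable. The touching criterion also shows that $f^p$ is of class $\mathcal C(p\kappa)$ if $f$ is of class $\mathcal C(\kappa)$ and $p\geq1$.

\subsection{Essentially non-branching spaces}

A set of geodesics is non-branching if any two of its elements that agree on some interval $[0,t]$, $t>0$, coincide. The space is \emph{essentially non-branching} \cite{RS} if every optimal geodesic plan between measures in $\Prob_{ac}(\X,\m)$ is concentrated on a non-branching set. The next lemma is essentially \cite[Proposition 3.1]{MR}, and its proof is the mixing argument of \cite{RS}.

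\begin{lemma}\label{lem:enb}
Let $(\X,\di,\m)$ be essentially non-branching, let $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$ and let $\ppi\in\OptGeo(\mu_0,\mu_1)$.
\begin{itemize}
\item[(i)] For each $t\in(0,1)$, the geodesic $\gamma$ is $\ppi$-a.e.\ a Borel function of $\gamma_t$. In particular, the restrictions of $\ppi$ to disjoint sets have mutually singular marginals at time $t$.
\item[(ii)] If $0<t_1-t_0<1$, the restriction of $\ppi$ to $[t_0,t_1]$ is the only element of $\OptGeo(\mu_{t_0},\mu_{t_1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ppi_x^-$ and $\ppi_x^+$ be the conditional laws of $\gamma|_{[0,t]}$ and $\gamma|_{[t,1]}$ given $\gamma_t=x$. Concatenation turns $\int\ppi_x^-\otimes\ppi_x^+\de\mu_t(x)$ into an element of $\OptGeo(\mu_0,\mu_1)$. This plan and its time reversal are concentrated on non-branching sets. Hence $\ppi_x^+$ and $\ppi_x^-$ are Dirac masses for $\mu_t$-a.e.\ $x$.

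(ii) Glue any element of $\OptGeo(\mu_{t_0},\mu_{t_1})$ to the remaining parts of $\ppi$, obtaining $\ppi'\in\OptGeo(\mu_0,\mu_1)$. One of $t_0,t_1$ lies in $(0,1)$, and $\ppi$ and $\ppi'$ have the same marginal at that time. Applying (i) to $(\ppi+\ppi')/2$ gives $\ppi=\ppi'$.
\end{proof}

As in positive dimension \cite{BS}, this gives a pointwise form of the reduced condition.

\begin{prop}\label{prop:reduced}
Let $(\X,\di,\m)$ be essentially non-branching and satisfy $\CDloc(K-,N)$, and let $\ppi$ be a regular plan. For $\ppi$-a.e.\ $\gamma$ there is a function $g_\gamma$ of class $\mathcal C(K\ell(\gamma)^2/N)$ on $(0,1)$, jointly measurable in $(\gamma,t)$, such that:
\begin{itemize}
\item[(i)] for each $t\in(0,1)$, $g_\gamma(t)=\rho_t(\gamma_t)^{-1/N}$ for $\ppi$-a.e.\ $\gamma$;
\item[(ii)] $\limsup_{t\to i}g_\gamma(t)\le\rho_i(\gamma_i)^{-1/N}$ for $i=0,1$ and $\ppi$-a.e.\ $\gamma$.
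\end{itemize}
The same holds with any $N'\in[N,0)$ in place of $N$.
\end{prop}

\begin{proof}
Put $f_t(\gamma)=\rho_t(\gamma_t)^{-1/N}$. Fix $K'<K$ and cover $\X$ by countably many open sets $U_j$ as in Definition \ref{def:CD}, so small that the coefficients $\sigma_{K',N}^{(t)}(\di(x,y))$ are bounded on $U_j\times U_j$. Fix $t=(1-\lambda)t_0+\lambda t_1$ with $0<t_1-t_0<1$ and $\lambda\in(0,1)$. We claim that
\begin{equation}\label{eq:pointwise}
f_t(\gamma)\le\sigma_{K',N}^{(1-\lambda)}(\di(\gamma_{t_0},\gamma_{t_1}))f_{t_0}(\gamma)+\sigma_{K',N}^{(\lambda)}(\di(\gamma_{t_0},\gamma_{t_1}))f_{t_1}(\gamma)
\end{equation}
for a.e.\ $\gamma$ with $\gamma_{t_0},\gamma_{t_1}\in U_j$.

Suppose not. Then, for some $\eps>0$, there are compact sets $\Gamma$ of such geodesics, of positive measure and arbitrarily small diameter, on which \eqref{eq:pointwise} fails by at least $\eps$, $f_{t_i}\le1/\eps$ and $\gamma_{t_i}\notin\Sm$. The marginals of $\ppi_\Gamma$ at the times $t_i$ are test measures in $U_j$, with densities at most $\rho_{t_i}/\ppi(\Gamma)$. By Lemma \ref{lem:enb}(ii), the only $W_2$-geodesic between them is the one given by $\ppi_\Gamma$. By Lemma \ref{lem:enb}(i), its density at $\gamma_t$ is $\rho_t(\gamma_t)/\ppi(\Gamma)$ for a.e.\ $\gamma\in\Gamma$. The local condition therefore gives
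\[
\int_\Gamma f_t\de\ppi\le\sup\sigma^{(1-\lambda)}_{K',N}(\di)\int_\Gamma f_{t_0}\de\ppi+\sup\sigma^{(\lambda)}_{K',N}(\di)\int_\Gamma f_{t_1}\de\ppi,
\]
with suprema over $e_{t_0}(\Gamma)\times e_{t_1}(\Gamma)$. This is a contradiction when the diameter of $\Gamma$ is small.

Thus, for a.e.\ $\gamma$, \eqref{eq:pointwise} holds for all rational triples in $[0,1]$ with $t_1-t_0$ small enough, depending on $\gamma$. So $t\mapsto f_t(\gamma)$ extends from $\mathbb Q\cap(0,1)$ to a function $g_\gamma$ of class $\mathcal C(K'\ell^2/N)$, and we may let $K'\uparrow K$ along a sequence. Repeating the argument with $\mathbb Q\cup\{t\}$ gives (i). The triples with $t_0=0$ or $t_1=1$ give (ii). For $N'\in[N,0)$ take $g_\gamma^{N/N'}$.
\end{proof}

\section{Self-improvement of the Reduced Condition}\label{sec:self}

In this section $(\X,\di,\m)$ is essentially non-branching and satisfies $\CDloc(K-,N)$. We show that every regular plan satisfies the inequality with the coefficients $\tau$.

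Until Theorem \ref{thm:sharp}, fix a time $s\in(0,1)$ and a regular plan $\ppi$ whose support $G$ is compact and contains no constant curve. By Kantorovich duality there are continuous functions $\phi$ on $e_0(G)$ and $\psi$ on $e_1(G)$ with $\psi(y)-\phi(x)\le\di^2(x,y)/2$, and equality on $(e_0,e_1)(G)$. For $t\in(0,1]$ set
\[
u_t(x)=\min_{y\in e_0(G)}\Big\{\phi(y)+\frac{\di^2(x,y)}{2t}\Big\}.
\]
The triangle inequality gives
\begin{equation}\label{eq:HL}
u_{t'}(y)-u_t(x)\le\frac{\di^2(x,y)}{2(t'-t)}\qquad\text{for }t<t'.
\end{equation}
Using \eqref{eq:HL} and $u_1\geq\psi$ for the lower bound, we get
\begin{equation}\label{eq:along}
u_t(\gamma_t)=\phi(\gamma_0)+t\,\ell(\gamma)^2/2\qquad\text{for }\gamma\in G.
\end{equation}
For fixed $x$, $u_t(x)$ is a concave function of $1/t$. So it has a right derivative $\dot u_t(x)$ in $t$, which has a derivative $\ddot u_t(x)$ at a.e.\ $t$. At such times $u_\cdot(x)$ has a second order Taylor expansion. Let
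\[
\Omega=\{(t,\gamma_t):t\in(0,1),\ \gamma\in G\},
\]
and let $\Omega'$ be the Borel subset of $\Omega$ on which $\ddot u$ exists.

For $\gamma\in G$ of length $\ell$ and $t,t'\in(0,1)$ we have
\[
u_1(\gamma_1)-\frac{(1-t)^2\ell^2}{2(1-t')}\le u_{t'}(\gamma_t)\le\phi(\gamma_0)+\frac{t^2\ell^2}{2t'},
\]
with equalities at $t'=t$. Hence $\dot u_t(\gamma_t)=-\ell^2/2$, so $\ell$ can be regarded as a function on $\Omega$. It also follows that $z:=\ddot u/\ell^2$ satisfies $-1/(1-t)\le z\le1/t$ on $\Omega'$. Therefore
\[
J(t,x):=1-(t-s)z(t,x)
\]
is positive on $\Omega'$ and tends uniformly to $1$ as $t\to s$.

The first lemma is a three-point form of the third order estimate of \cite{CMi}.

\begin{lemma}\label{lem:J}
Let $s=(1-\lambda)t_0+\lambda t_1$ with $t_0<s<t_1$, and let $\gamma\in G$ satisfy $(t_i,\gamma_{t_i})\in\Omega'$ for $i=0,1$. Then
\[
\frac{1-\lambda}{J(t_0,\gamma_{t_0})}+\frac{\lambda}{J(t_1,\gamma_{t_1})}\le1.
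\]
\end{lemma}

\begin{proof}
Write $L=t_1-t_0$, $z_i=z(t_i,\gamma_{t_i})$, $\alpha=1/J(t_0,\gamma_{t_0})$ and $\beta=1/J(t_1,\gamma_{t_1})$. By \eqref{eq:HL},
\[
u_{t_1+\eps\beta}(\gamma_{t_1})-u_{t_0+\eps\alpha}(\gamma_{t_0})\le\frac{L^2\ell^2}{2(L+\eps(\beta-\alpha))}
\]
for small $\eps$. The two sides agree to first order at $\eps=0$, and the second order terms give $Lz_1\beta^2-Lz_0\alpha^2\le(\beta-\alpha)^2$. Since $1/\alpha=1+\lambda Lz_0$ and $1/\beta=1-(1-\lambda)Lz_1$, this reads
\[
\frac{\beta^2-\beta}{1-\lambda}+\frac{\alpha^2-\alpha}{\lambda}\le(\beta-\alpha)^2 .
\]
Multiplying by $\lambda(1-\lambda)$ and rearranging gives $((1-\lambda)\alpha+\lambda\beta)^2\le(1-\lambda)\alpha+\lambda\beta$.
\end{proof}

We now sort the geodesics of $G$ by their \emph{level} $\mathsf a(\gamma)=u_s(\gamma_s)$, as in \cite{Cav,CMi}.

\begin{lemma}\label{lem:level}
Let $\gamma,\gamma'\in G$ have the same level and lengths $\ell,\ell'$. For $t,t'\in(0,1)$ put $r=(t-s)\ell$ and $r'=(t'-s)\ell'$. Then $\di(\gamma_t,\gamma'_{t'})\geq|r-r'|$. If $\gamma_t=\gamma'_{t'}$, then $\ell=\ell'$ and $t=t'$.
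\end{lemma}

\begin{proof}
For the first claim we may assume $r<r'$. If $r\le0\le r'$, then \eqref{eq:HL} and \eqref{eq:along} give
\begin{equation}\label{eq:CS}
\di^2(\gamma_t,\gamma'_{t'})\geq\Big(\frac{r'}{\ell'}+\frac{|r|}{\ell}\Big)\big(r'\ell'+|r|\ell\big)\geq(r'-r)^2 .
\end{equation}
The last inequality is strict if $rr'\neq0$ and $\ell\ne\ell'$. If $0<r<r'$, the case just treated gives $r'\le\di(\gamma_s,\gamma'_{t'})\le r+\di(\gamma_t,\gamma'_{t'})$. The case $r<r'<0$ is symmetric.

If $\gamma_t=\gamma'_{t'}$, then $r=r'$. For $0<t_-<\min\{t,s\}$ and $\max\{t',s\}<t_+<1$, the triangle inequality then gives $\di(\gamma_{t_-},\gamma'_{t_+})\le(t_+-s)\ell'-(t_--s)\ell$. So equality holds in \eqref{eq:CS} at the times $t_-,t_+$. This forces $\ell=\ell'$, and hence $t=t'$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:needle}
For $\ppi$-a.e.\ $\gamma$ there is a function $h_\gamma$ of class $\mathcal C(K/(N-1))$ on $(-s\ell,(1-s)\ell)$, where $\ell=\ell(\gamma)$, such that
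\begin{equation}\label{eq:needle}
h_\gamma((t-s)\ell)^{1-N}=\frac{g_\gamma(t)^{-N}}{J(t,\gamma_t)}\qquad\text{for a.e. }t\in(0,1).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the measure swept by one level.}
Let $\rho(t,x)$ be a Borel density of $\de\mu_t(x)\de t$ with respect to $\Leb^1\otimes\m$. By Fubini's theorem $\Omega\setminus\Omega'$ is $\Leb^1\otimes\m$-negligible. Hence, for $\ppi$-a.e.\ $\gamma$ and a.e.\ $t$, we have $(t,\gamma_t)\in\Omega'$ and $\rho(t,\gamma_t)=g_\gamma(t)^{-N}$.

Set $\Phi(t,x)=u_t(x)+(t-s)\dot u_t(x)$. By \eqref{eq:along}, $\Phi(t,\gamma_t)=\mathsf a(\gamma)$ for $\gamma\in G$. So Lemma \ref{lem:level} shows that $(t,x)\mapsto(\Phi(t,x),x)$ is injective on $\Omega$. On $\Omega'$ we have $\partial_t\Phi=2\dot u+(t-s)\ddot u=-\ell^2J$. Define a Borel function $\omega$ on $\R\times\X$ by
\begin{equation}\label{eq:omega}
\omega(\Phi(t,x),x)=\frac{\rho(t,x)}{\ell(t,x)J(t,x)}\qquad\text{for }(t,x)\in\Omega',
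\end{equation}
and $\omega=0$ elsewhere. For each fixed $x$ we substitute $a=\Phi(t,x)$. This is legitimate because the area formula holds on any measurable set of points of differentiability \cite[3.1.8, 3.2.5]{Federer}. For Borel $f\geq0$ we obtain
\[
\int\!\!\int_0^1f(\mathsf a(\gamma),\gamma_t)\,\ell(\gamma)\de t\de\ppi
=\iint_{\Omega'}f(\Phi(t,x),x)\,\ell\rho\de t\de\m
=\iint f(a,x)\,\omega(a,x)\de a\de\m .
\]
In particular $\mathsf a_\#\ppi$ has a density $p$. Disintegrate $\ppi=\int\ppi^a\,p(a)\de a$ according to the level, and write $\hat\gamma(r)=\gamma_{s+r/\ell(\gamma)}$. The identity says that, for $p\Leb^1$-a.e.\ $a$,
\begin{equation}\label{eq:swept}
\int\!\!\int_{-s\ell(\gamma)}^{(1-s)\ell(\gamma)}\delta_{\hat\gamma(r)}\de r\de\ppi^a(\gamma)=\frac{\omega(a,\cdot)}{p(a)}\,\m .
\end{equation}
Fix such an $a$, and put $k_\gamma(r)=\omega(a,\hat\gamma(r))$. By \eqref{eq:omega}, it suffices to show that $k_\gamma^{1/(1-N)}$ agrees a.e.\ with a function of class $\mathcal C(K/(N-1))$, for $\ppi^a$-a.e.\ $\gamma$. This is a Borel condition on $\gamma$, since it amounts to countably many integral inequalities.

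\emph{Step 2: transports within one level.}
Consider the set of points $\hat\gamma(r)$ with $\gamma\in G$, $\mathsf a(\gamma)=a$ and $-s\ell<r<(1-s)\ell$. By Lemma \ref{lem:level}, on this set $r$ and $\ell$ are functions of the point alone, and $r$ is $1$-Lipschitz. Both functions are Borel, since their graphs are $\sigma$-compact.

Take rational numbers $\ell_0,r_0,r_1$ with $\ppi^a(\ell>\ell_0)>0$ and $-s\ell_0<r_0<r_1<(1-s)\ell_0$. Take an affine function $B$ with rational coefficients that is positive on $[r_0,r_1]$. The flow $T_\xi$ of the vector field $B(r)\partial_r$ consists of increasing affine maps. For small $\eps>0$, choose $\gamma$ according to $\ppi^a$ conditioned on $\{\ell>\ell_0\}$, and independently choose $\xi$ uniformly in $[0,\eps]$. Let $\tilde\ppi$ be the law of the geodesic
\[
[0,1]\ni\lambda\longmapsto\hat\gamma\big(T_\xi(r_\lambda)\big),\qquad r_\lambda=(1-\lambda)r_0+\lambda r_1 .
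\]
This plan is optimal. Indeed, its cost is that of the coupling $(T_\xi(r_0),T_\xi(r_1))$ on $\R$, which is monotone and hence optimal. Since $r$ is $1$-Lipschitz, no coupling of the marginals of $\tilde\ppi$ costs less.

We have $\partial_\xi T_\xi(r_\lambda)=B(T_\xi(r_\lambda))$. So the marginal of $\tilde\ppi$ at time $\lambda$ is the measure \eqref{eq:swept} multiplied by the function
\[
\frac{\mathbf 1_{\{\ell>\ell_0,\ r_\lambda\le r\le T_\eps(r_\lambda)\}}}{\eps\,\ppi^a(\ell>\ell_0)\,B(r)} .
\]
Thus $\tilde\ppi$ is regular, and its density at $\hat\gamma(r)$, $r=T_\xi(r_\lambda)$, is a fixed constant times $k_\gamma(r)/B(r)$. Apply Proposition \ref{prop:reduced} to $\tilde\ppi$ and use Fubini's theorem. For a.e.\ $(\gamma,\xi)$, the function $(k_\gamma/B)^{-1/N}$ agrees a.e.\ on $(T_\xi(r_0),T_\xi(r_1))$ with a function of class $\mathcal C(K/N)$. Letting $\xi\to0$, the same holds on $(r_0,r_1)$.

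There are countably many choices of $\ell_0,r_0,r_1,B$. So, for $\ppi^a$-a.e.\ $\gamma$, the function $k_\gamma^{1/(1-N)}$ has a continuous representative $h$ on $(-s\ell,(1-s)\ell)$, and
\begin{equation}\label{eq:B}
B^{1/N}h^{1-1/N}\ \text{ is of class }\mathcal C(K/N)\text{ on }\{B>0\}.
\end{equation}
By approximation, \eqref{eq:B} holds for every affine $B$.

\emph{Step 3: the choice of $B$.}
Let $\varphi\in C^2$ touch $h$ from above at $\bar r$. We must show that $\varphi''+\frac K{N-1}\varphi\geq0$ at $\bar r$. If $h(\bar r)=0$, this is clear because $\varphi$ has a local minimum there. Otherwise take $B(r)=1+(r-\bar r)\varphi'(\bar r)/\varphi(\bar r)$. Then $\tilde\varphi=B^{1/N}\varphi^{1-1/N}$ touches the function in \eqref{eq:B} from above. At $\bar r$ we get
\[
0\le\frac{\tilde\varphi''}{\tilde\varphi}+\frac KN=\frac{N-1}{N}\Big(\frac{\varphi''}{\varphi}+\frac{K}{N-1}\Big).
\]
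Since $(N-1)/N>0$, the proof is complete.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:sharp}
Let $(\X,\di,\m)$ be essentially non-branching and satisfy $\CDloc(K-,N)$, and let $\ppi$ be any regular plan. For every $s\in(0,1)$ and $N'\in[N,0)$, and for $\ppi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:sharp}
\rho_s(\gamma_s)^{-1/N'}\le\tau^{(1-s)}_{K,N'}(\ell(\gamma))\,\rho_0(\gamma_0)^{-1/N'}+\tau^{(s)}_{K,N'}(\ell(\gamma))\,\rho_1(\gamma_1)^{-1/N'} .
\end{equation}
\end{theorem}

\begin{proof}
The local condition has been used only through Proposition \ref{prop:reduced}, which also holds for $N'$. So we may take $N'=N$. For constant geodesics, \eqref{eq:sharp} follows from the convexity of $g_\gamma$. For $\ell(\gamma)\geq D_{K,N}$ the right-hand side is infinite.

Almost all the remaining geodesics are covered by countably many compact sets $\Gamma$ of positive measure on which $0<\ell<D_{K,N}$. Along $\Gamma$, the densities of $\ppi_\Gamma$ equal $\rho_t/\ppi(\Gamma)$ for $t\in(0,1)$, by Lemma \ref{lem:enb}(i), and are at most $\rho_t/\ppi(\Gamma)$ for $t=0,1$. It is therefore enough to treat $\ppi_\Gamma$, and we may assume that Proposition \ref{prop:needle} applies to $\ppi$.

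Put $\vartheta=N/(N-1)\in(0,1)$. Then \eqref{eq:needle} reads $h_\gamma((t-s)\ell)=g_\gamma(t)^\vartheta J(t,\gamma_t)^{\vartheta-1}$. Letting $t\to s$ gives $h_\gamma(0)=g_\gamma(s)^\vartheta$. Choose times $t_0<s<t_1$ at which \eqref{eq:needle} holds, and write $s=\lambda_0t_0+\lambda_1t_1$ with $\lambda_0+\lambda_1=1$. Set
\[
J_i=J(t_i,\gamma_{t_i}),\qquad\sigma_i=\sigma^{(\lambda_i)}_{K,N-1}((t_1-t_0)\ell),\qquad\tau_i=\tau^{(\lambda_i)}_{K,N}((t_1-t_0)\ell),
\]
so that $\sigma_i=\tau_i^\vartheta\lambda_i^{1-\vartheta}$. Inequality \eqref{eq:three} for $h_\gamma$, with $N-1$ in place of $N$, and H\"older's inequality give
\[
g_\gamma(s)^\vartheta\le\sum_{i=0,1}\big(\tau_ig_\gamma(t_i)\big)^\vartheta\Big(\frac{\lambda_i}{J_i}\Big)^{1-\vartheta}
\le\Big(\sum_{i=0,1}\tau_ig_\gamma(t_i)\Big)^\vartheta\Big(\sum_{i=0,1}\frac{\lambda_i}{J_i}\Big)^{1-\vartheta}.
\]
The last factor is at most $1$ by Lemma \ref{lem:J}. We conclude by letting $t_0\to0$ and $t_1\to1$ and using Proposition \ref{prop:reduced}.
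\end{proof}

\section{Uniqueness in the Monge Problem}

We combine \eqref{eq:sharp} with Gigli's argument \cite{Gigli}. The following result applies in particular to every essentially non-branching $\CD^*(K-,N)$ space.

\begin{theorem}\label{thm:monge}
Let $(\X,\di,\m)$ be essentially non-branching and satisfy $\CDloc(K-,N)$, and assume that all pairs are good. Then any $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$ have exactly one optimal coupling and are joined by exactly one regular plan. Both are induced by a map.
\end{theorem}

\begin{proof}
A regular plan exists by Lemma \ref{lem:glue}. Regular plans and optimal couplings form convex sets, so it suffices to show that all of them are induced by maps.

Suppose that a regular plan $\ppi$ is not. Then there are disjoint compact sets $\Gamma_1,\Gamma_2\subset\Geo(\X)$ such that the measures $(e_0)_\#(\ppi|_{\Gamma_i})$ are not mutually singular. Fix $\bar t\in(0,1)$ with $\bar t\ell<D_{K,N}$ on $\Gamma_1\cup\Gamma_2$. After shrinking these sets slightly, $\rho_{\bar t}(\gamma_{\bar t})$ is bounded on them. Choose a compact set $C\subset\X\setminus\Sm$ with $\m(C)>0$ on which the densities of both measures $(e_0)_\#(\ppi|_{\Gamma_i})$ are bounded away from zero.

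Reweighting $\ppi|_{\Gamma_i}$ by a bounded function of $\gamma_0$, we get regular plans $\ppi^1,\ppi^2$ that both start from $\m|_C/\m(C)$ and have bounded densities at time $\bar t$. By Theorem \ref{thm:sharp} on $[0,\bar t]$, the densities of $(e_t)_\#\ppi^i$ are at most $(1+o(1))/\m(C)$ as $t\to0$. These two measures are mutually singular by Lemma \ref{lem:enb}(i), and they are concentrated in an $O(t)$-neighborhood of $C$. This neighborhood thus has measure at least $(2-o(1))\m(C)$. But its measure tends to $\m(C)<\infty$, a contradiction.

Now suppose that an optimal coupling $q$ is not induced by a map. Then, for some Borel set $A$, the first marginals of $q|_{\X\times A}$ and $q|_{\X\times A^c}$ are not mutually singular. Using Lemma \ref{lem:glue}, replace each of these two pieces by a multiple of a regular plan with the same marginals. The sum is a regular element of $\OptGeo(\mu_0,\mu_1)$ that is not induced by a map, which we have just excluded.
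\end{proof}

\section{Local-to-global Property}

By Theorem \ref{thm:sharp}, the $\CD(K,N)$ condition holds as soon as there are enough regular plans. We now construct them on length spaces, under the following assumption:
\begin{equation}\label{eq:F}
\begin{gathered}
\text{for every $x\in\X$ there are arbitrarily small $r>0$ such that}\\
\m\big(\{y:|\di(x,y)-r|\le\eta\}\big)<\infty\ \text{ for some }\eta>0 .
\end{gathered}
\end{equation}
This clearly holds if $\m$ is Radon. It also holds if $\X$ is proper and $\mathcal H^1(\Sm)=0$, since then almost every sphere around $x$ is a compact set that misses $\Sm$.

\begin{prop}\label{prop:good}
Let $(\X,\di,\m)$ be an essentially non-branching length space satisfying $\CDloc(K-,N)$ and \eqref{eq:F}. Then every pair $(x,y)$ with $\di(x,y)<D_{K,N}$ is good.
\end{prop}

\begin{proof}
\emph{Step 1: an almost minimal counterexample.}
Suppose the claim is false. The pairs that are not good form a closed set, which misses the diagonal. Apply Ekeland's variational principle \cite{Ekeland} to the function $\di$ on this set. We obtain a pair $(x_0,x_1)$ that is not good, with $0<\ell:=\di(x_0,x_1)<D_{K,N}$, such that the open set
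\[
\mathcal O=\Big\{(x,y):\di(x,y)+\tfrac12\big(\di(x,x_0)+\di(y,x_1)\big)<\ell\Big\}
\]
consists of good pairs. We will reach a contradiction by showing that $(x_0,x_1)$ is good.

For $\eps\in(0,1/2)$ put $\lambda=\eps/(1-\eps)$ and
\[
a=\sup_{\theta\le\ell}\tau^{(1-\lambda)}_{K,N}(\theta)<\infty,\qquad b=\sup_{\theta\le\ell}\tau^{(\lambda)}_{K,N}(\theta).
\]
We have $b=O(\eps)$ as $\eps\to0$. By \eqref{eq:F} we can fix $\eps$ and $\eta>0$ so that $b<1$ and the set $Z=\{y:|\di(x_0,y)-\eps\ell|\le\eta\}$ has finite measure. For $t\in\{\eps,1-\eps\}$ let
\[
A_t(x,y,z)=\frac{\di^2(x,y)}t+\frac{\di^2(y,z)}{1-t}\geq\di^2(x,z).
\]
Consider the triples with $x\in B_c(x_0)$, $z\in B_c(x_1)$ and $A_t(x,y,z)\le\di^2(x,z)+c$. As $c\to0$ they satisfy $\di(x,y)\to t\ell$ and $\di(y,z)\to(1-t)\ell$ uniformly. So we can fix $c>0$ such that all these triples satisfy
\begin{equation}\label{eq:short}
(x,y)\in\mathcal O,\qquad(y,z)\in\mathcal O,\qquad\text{and }\ y\in Z\ \text{ if }t=\eps .
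\end{equation}

Let $\mu_0,\mu_1\le M_0^{-N}\m$ be test measures supported in $B_c(x_0)$ and $B_c(x_1)$. By duality there are continuous functions $\phi,\psi$ on their supports with $\phi(x)+\psi(z)\le\di^2(x,z)$ and $\int\phi\de\mu_0+\int\psi\de\mu_1=W_2^2(\mu_0,\mu_1)$. Put $\Delta_t=A_t-\phi(x)-\psi(z)\geq0$. Note that $\Delta_t\le c$ implies \eqref{eq:short}. For $M>0$ define
\[
\mathcal F_t(M)=\inf_\alpha\Big\{\int\Delta_t\de\alpha+c\big(1-\alpha(\X^3)\big)\Big\}.
\]
Here $\alpha$ ranges over the nonnegative measures on $\X^3$ with bounded support whose three marginals are at most $\mu_0$, $M^{-N}\m$ and $\mu_1$. The function $\mathcal F_t$ is nonincreasing, with values in $[0,c]$.

We have $\mathcal F_t(M)\to0$ as $M\to\infty$. Indeed, cut an optimal coupling of $\mu_0,\mu_1$ into finitely many pieces of small diameter. For each piece use the length property to find an approximate $t$-intermediate point. Then let $y$ be distributed, independently of $(x,z)$ in that piece, according to a test measure supported near this point.

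\emph{Step 2: curve shortening.}
We claim that
\begin{equation}\label{eq:birkhoff}
\mathcal F_\eps(aM_0+bM)\le\mathcal F_{1-\eps}(M),\qquad\mathcal F_{1-\eps}(aM_0+bM)\le\mathcal F_\eps(M).
\end{equation}
We prove the first inequality; the second is symmetric. Let $\alpha$ be admissible for $\mathcal F_{1-\eps}(M)$. Replace its $(x,y)$-marginal by an optimal coupling, and glue this to the unchanged $(y,z)$-marginal. Then discard the set $\{\Delta_{1-\eps}>c\}$. Both operations preserve admissibility, and neither increases the quantity being minimized. If nothing is left, this quantity equals $c$ and there is nothing to prove.

Otherwise the $(x,y)$-marginal is now a multiple of an optimal coupling concentrated on $\mathcal O$. By Lemma \ref{lem:glue} we can replace it by the same multiple of a regular plan, whose geodesics $\gamma$ have length less than $\ell$. Glue this plan to the $(y,z)$-marginal along $\gamma_1=y$, and let $\alpha'$ be the image under $(\gamma,z)\mapsto(\gamma_0,\gamma_\lambda,z)$. By the triangle inequality,
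\[
A_\eps(\gamma_0,\gamma_\lambda,z)\le\frac{\di^2(\gamma_0,\gamma_\lambda)}\eps+\frac{\di^2(\gamma_\lambda,\gamma_1)}{1-2\eps}+\frac{\di^2(\gamma_1,z)}\eps=A_{1-\eps}(\gamma_0,\gamma_1,z).
\]
The first and third marginals are unchanged, so $\int\Delta_\eps\de\alpha'\le\int\Delta_{1-\eps}\de\alpha$. Inequality \eqref{eq:sharp} is homogeneous in the total mass, and it bounds the second marginal of $\alpha'$ by $(aM_0+bM)^{-N}\m$. This proves \eqref{eq:birkhoff}.

\emph{Step 3: conclusion.}
Fix $M_*>aM_0/(1-b)$. From any starting value, the iterates of $M\mapsto aM_0+bM$ are eventually below $M_*$. So \eqref{eq:birkhoff} gives $\mathcal F_\eps(M_*)\le\mathcal F_\eps(M)$ for all $M$, that is, $\mathcal F_\eps(M_*)=0$.

Take a minimizing sequence concentrated on $\{\Delta_\eps\le c\}$. Its marginals are dominated by the finite measures $\mu_0$, $M_*^{-N}\m|_Z$ and $\mu_1$, so it is tight. A limit point $\alpha$ is a probability measure with marginals $\mu_0$, $\nu\ll\m$ and $\mu_1$, and $\Delta_\eps=0$ holds $\alpha$-a.e. Therefore
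\[
W_2^2(\mu_0,\mu_1)\le\frac{W_2^2(\mu_0,\nu)}\eps+\frac{W_2^2(\nu,\mu_1)}{1-\eps}\le\int A_\eps\de\alpha=W_2^2(\mu_0,\mu_1).
\]
So $\nu$ is an $\eps$-intermediate point of $\mu_0$ and $\mu_1$, and the $(x,y)$- and $(y,z)$-marginals of $\alpha$ are optimal. By \eqref{eq:short} both are concentrated on $\mathcal O$. Lemma \ref{lem:glue} gives regular plans from $\mu_0$ to $\nu$ and from $\nu$ to $\mu_1$. Gluing them, we get a regular plan from $\mu_0$ to $\mu_1$. Hence $(x_0,x_1)$ is good.
\end{proof}

We are now ready for the main result of the paper.

\begin{theorem}\label{thm:main}
Let $K\in\R$ and $N<0$, and let $(\X,\di,\m)$ be an essentially non-branching space satisfying $\CDloc(K-,N)$. Then it satisfies $\CD(K,N)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Prob_N^*(\X,\m)$ is a geodesic space;
\item[(b)] $\m$ is Radon and $(\X,\di)$ is a geodesic space (for $K\geq0$, a length space suffices);
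\item[(c)] $(\X,\di)$ is a locally compact length space and $\mathcal H^1(\Sm)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $q$ be an optimal coupling of $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$. If $q$ is concentrated on good pairs, Lemma \ref{lem:glue} provides a regular plan $\ppi$. Integrating \eqref{eq:sharp} then gives the required inequalities for the coupling $(e_0,e_1)_\#\ppi$. This settles case (a).

In case (c) the space is proper and geodesic by the Hopf--Rinow theorem. So \eqref{eq:F} holds in cases (b) and (c). By Proposition \ref{prop:good}, it remains to consider the situation in which $K<0$ and $q(\{\di\geq D_{K,N}\})>0$. Since $D_{K,N'}\le D_{K,N}$, we then have $T^{(t)}_{K,N'}(q|\m)=\infty$ for all $t\in(0,1)$ and $N'\in[N,0)$. Any $W_2$-geodesic will do, and one exists because $\X$ is geodesic.
\end{proof}

\begin{corollary}\label{cor:equiv}
For an essentially non-branching space, $K\in\R$ and $N<0$, the following are equivalent:
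\begin{itemize}
\item[(i)] $\CD^*(K,N)$ holds;
\item[(ii)] $\CD^*(K-,N)$ holds;
\item[(iii)] $\CDloc(K-,N)$ holds and $\Prob_N^*(\X,\m)$ is geodesic;
\item[(iv)] $\CD(K,N)$ holds and $\Prob_N^*(\X,\m)$ is geodesic.
\end{itemize}
For $K\geq0$ they are equivalent to $\CD(K,N)$ alone.
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii) are immediate, and (iii)$\Rightarrow$(iv) is Theorem \ref{thm:main}(a). For (iii)$\Rightarrow$(i), note that a geodesic in $\Prob_N^*(\X,\m)$ comes from a regular plan. Integrate \eqref{eq:sharp} along it and use $\tau\le\sigma$. For $K\geq0$ we have $\tau^{(t)}_{K,N}\le t$, so $\CD(K,N)$ already makes $\Prob_N^*(\X,\m)$ geodesic.
\end{proof}

\begin{remark}
For $K<0$ the condition $\CD(K,N)$ gives no information on transports over distances of at least $D_{K,N}$. In cases (b) and (c) we do not claim that such transports admit regular plans.
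\end{remark}

\section{A Counterexample with a Large Singular Set}

We finally show that the assumptions on $\m$ in Theorem \ref{thm:main}(b) and (c) cannot simply be omitted. In the example, a family of geodesics of positive measure is focused into the singular set without merging, and stays there for a long time. The singular set has dimension two. We do not know whether a smaller one can occur.

\begin{theorem}\label{thm:example}
For every $N<0$ there are a distance $\di$ on $\R^3$, bi-Lipschitz equivalent to the Euclidean one, and a quasi-Radon measure $\m$ with full support, such that:
\begin{itemize}
\item[(i)] $(\R^3,\di)$ is proper, geodesic and non-branching;
\item[(ii)] any two absolutely continuous probability measures supported in a common set of diameter less than $1$ are joined by a geodesic satisfying the $\CD(0,N)$ inequalities;
\item[(iii)] there are two test measures all of whose $W_2$-midpoints are concentrated on $\Sm$.
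\end{itemize}
In particular, $\CD(0,N)$ and $\CD^*(0,N)$ hold locally but not globally.
\end{theorem}

\begin{proof}
We use coordinates $(x,y)\in\R\times\R^2$, with $y=(y_1,y_2)$. The singular set will be $S=[0,1]\times\{y_2=0\}$. The construction is symmetric under $x\mapsto1-x$, so we describe it for $x\le1/2$.

\emph{Step 1: a focusing flow.}
For each $k\geq0$ fix finitely many disjoint closed discs in the open unit disc, of radius at most $1/2$, covering a fraction at least $1-2^{-k-1}$ of its area. For every small $\lambda>0$ there is a smooth compactly supported isotopy $(H_\tau)_{\tau\in[0,1]}$ of the unit disc, stationary near $\tau=0,1$, with the following two properties.
\begin{itemize}
\item It moves each of the chosen discs by homotheties and translations, with nonincreasing radius, to a disc of radius $\lambda$ centered on the axis $\{y_2=0\}$.
\item Its speed and the Lipschitz constants of $H_1\circ H_\tau^{-1}$ are bounded by a constant $\Lambda_k$ independent of $\lambda$.
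\end{itemize}
To construct it, first shrink each disc, of radius $\varrho_0$ say, by the radial maps $\varrho\mapsto(1-\beta)\varrho+\beta R(\varrho)$, with $\beta$ increasing from $0$ to $1-\lambda/\varrho_0$. Here $R$ is smooth and nondecreasing, $R=0$ on $[0,\varrho_0]$, $R(\varrho)\le\varrho$, and $R(\varrho)=\varrho$ beyond a slightly larger radius. The forward transition maps have Lipschitz constant at most $\max R'$. Then apply a fixed isotopy that carries the centers to the axis and is a translation near each center.

We may assume $1\le\Lambda_0\le\Lambda_1\le\cdots$. Choose $-1\le x_0<x_1<\cdots$ tending to $0$, and put $I_k=[x_k,x_{k+1}]$. We choose the intervals so short that the function $\Lambda$, equal to $\Lambda_{k+1}$ on $I_k$, belongs to $L^2(x_0,0)$.

Next we choose radii $w_k\downarrow0$. All requirements on them below are met if they decrease fast enough. Generation $0$ consists of the closed disc of radius $w_0$ around the origin. Regarding $x$ as time, during $I_k$ we run a rescaled copy of the $k$-th isotopy, with $\lambda=w_{k+1}/w_k$, in each disc of generation $k$. This produces the discs of generation $k+1$, of radius $w_{k+1}$. We require that each of them has been contracted during $I_k$ by a ratio at most $1/\Lambda_{k+1}$. Let $v(x,y)$ be the velocity field, with $v=0$ for $x\le x_0$ and for $0\le x\le1/2$.

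The generations shrink to a compact subset $E$ of the axis. Let $C$ be the compact set of initial points whose trajectories lie, at each time $x_k$, in a disc of generation $k$. Then $\Leb^2(C)\geq\pi w_0^2\prod_k(1-2^{-k-1})>0$. Any other trajectory is eventually constant and ends outside $E$. The discs of generation $k$ come from discs of radius at most $2^{-k}w_0$, so each point of $E$ is the limit of exactly one trajectory. Hence the graphs of the trajectories, continued through the slab $\{0\le x\le1\}$ and by reflection, form a partition of $\R^3$. We call them \emph{flow lines}.

For $x\in I_k$ and $j>k$, the flow from time $x$ to time $x_j$ is $\Lambda_{k+1}$-Lipschitz. Indeed, its differential is a product with one factor for each $I_i$, $k\le i<j$. As long as the trajectory lands in a disc of the next generation, the factor has norm at most $1$ for $i=k$, and at most $1/\Lambda_{i+1}$ for $i>k$. The first factor for which it does not has norm at most $\Lambda_i$, and all later factors are the identity. Let $P_x$ be the flow from time $x$ to time $0$. Differentiating along a $C^1$ curve $y\colon[\bar x,0)\to\R^2$ with limit $e$, and letting $j\to\infty$, we get
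\begin{equation}\label{eq:flow}
|P_{\bar x}(y(\bar x))-e|\le\int_{\bar x}^0\Lambda\,|y'-v(x,y)|\de x .
\end{equation}

\emph{Step 2: the distance.}
Let $\delta_k=2^{-k}$. Take smooth $\chi_k\colon\R^2\to[0,1]$, supported in $\{|\eta|<\delta_k\}$ and equal to $1$ on $\{|\eta|\le\delta_k/2\}$. For $x\in I_k$ define a norm on tangent vectors $(a,b)\in\R\times\R^2$ by
\[
F(a,b)^2=a^2+|b-a\,\chi_k(b/a)\,v(x,y)|^2,\qquad F(0,b)=|b| .
\]
For the remaining $x\le1/2$ let $F$ be Euclidean. On $I_k$ we have $|v|\le\Lambda_kw_k/|I_k|$. We take $w_k$ so small that $|v|\le\delta_k/4$ and $F$ is strongly convex there. Then $F$ is a continuous reversible Finsler structure, comparable to the Euclidean one and smooth outside $W=\{0,1\}\times E$. Let $\di$ be its length distance, which is proper and geodesic.

We have $F(a,b)\geq|a|$, with equality exactly when $b=av$. So $x$ is $1$-Lipschitz and the flow lines are minimizing. Moreover $|\eta-\chi_k(\eta)v|\geq|\eta-v|/3$, and hence
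\begin{equation}\label{eq:excess}
F(1,\eta)-1\geq|\eta-v|^2/36\qquad\text{for }|\eta|\le1 .
\end{equation}

Call $|b/a|\in[0,\infty]$ the slope of $(a,b)$. In $\{x_k\le x\le1-x_k\}$, $F$ is Euclidean near every vector of slope at least $\delta_k$. So a geodesic in $\{x<0\}$ that has such a slope at a point with $x\in I_k$ is straight from there up to $x=0$. In particular, $x$ is constant or strictly monotone along every geodesic in $\{x<0\}$. It follows that a minimizing geodesic meets the slab $\{0\le x\le1\}$ in a connected set. This set is a straight segment, because $F$ is Euclidean on the slab.

Let a minimizing geodesic $\gamma$ pass through $(0,e)\in W$ at an interior time. By the above, on each side of this point $\gamma$ is either straight nearby, or a graph over $\{x<0\}$ with slope tending to $0$. So it has one-sided tangents. They agree, because the ratio of $\di$ to the Euclidean distance tends to $1$ at $(0,e)$. If the tangent has nonzero slope, $\gamma$ is straight near $(0,e)$.

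If the tangent has zero slope, we claim that $\gamma$ follows the flow line near $(0,e)$. In this case $\gamma$ contains a graph $y(x)$ over $[\bar x,0)$, followed by the segment from $(0,e)$ to $(L,e)$, for some $L>0$. The length of this arc is $L-\bar x+\mathcal A$, where $\mathcal A=\int_{\bar x}^0(F(1,y')-1)\de x$. Compare it with the path that follows the flow line from $(\bar x,y(\bar x))$ up to $x=0$ and then goes straight to $(L,e)$. Minimality, \eqref{eq:flow} and \eqref{eq:excess} give
\[
\mathcal A\le\frac{|P_{\bar x}(y(\bar x))-e|^2}{2L}\le\frac{18}{L}\,\mathcal A\int_{\bar x}^0\Lambda^2\de x .
\]
For $\bar x$ close to $0$ this forces $\mathcal A=0$, which proves the claim. So geodesics do not branch at $W$. Elsewhere they solve a smooth differential equation. This proves (i).

\emph{Step 3: the measure.}
Fix a smooth convex function $\zeta\geq0$, symmetric about $1/2$, that vanishes exactly on $[0,1]$. The function $r=\zeta(x)+y_2^2$ is convex and vanishes exactly on $S$. We will take
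\[
\m=f^{N-3}\Leb^3|_{\R^3\setminus S},\qquad f=\Theta(r),
\]
for a suitable convex increasing function $\Theta$.

We use the following theorem of Ohta \cite{Ohta16}, \cite[Theorem 3.1]{Ohta18}: a complete smooth Finsler manifold with a smooth positive measure satisfies the $\CD(0,N)$ inequality for $S_N$ if $\Ric_N\geq0$. In dimension three, $\Ric_N(\dot\gamma)=\Ric(\dot\gamma)+\Psi''+(\Psi')^2/(3-N)$ along a geodesic $\gamma$. Here $e^{-\Psi}$ is the density of the measure with respect to the volume of the fundamental tensor $g_{\dot\gamma}$. If $\Psi_0$ is the corresponding function for $\Leb^3$, then for $\m$ we get
\begin{equation}\label{eq:ric}
\Ric_N=(3-N)\frac{f''}f+2\Psi_0'\frac{f'}f+\Ric+\Psi_0''+\frac{(\Psi_0')^2}{3-N},
\end{equation}
where primes denote derivatives along $\gamma$. At a vector near which $F$ is Euclidean only the first term is present, and it is nonnegative because $f$ is convex.

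Up to reflection, each remaining unit vector over $\R^3\setminus S$ belongs to one of the compact sets $\mathcal N_k$ of unit vectors with $x\in I_k$, $|y|\le w_0$, $|y_2|\le w_k$ and slope at most $\delta_k$. We require $2w_k<\min_{I_k}|\zeta'|$, so that $\mathrm dr$ does not vanish on $\mathcal N_k$. Then \eqref{eq:ric} gives
\[
\Ric_N\geq c_k\frac{\Theta''}{\Theta}-C_k\Big(1+\frac{\Theta'}\Theta\Big)\qquad\text{on }\mathcal N_k,
\]
with constants $c_k,C_k>0$ independent of $\Theta$. Put $\Theta(r)=\exp\int_1^r1/\beta$, where $\beta$ is smooth on $(0,\infty)$, $\beta(0+)=0$ and $0<\beta'\le1/2$. Then $\Theta'/\Theta=1/\beta$ and $\Theta''/\Theta\geq1/(2\beta^2)$. The sets $r(\mathcal N_k)$ are compact in $(0,\infty)$ and tend to $0$. So we can choose $\beta$ small enough on each of them to get $\Ric_N\geq0$ on $\R^3\setminus S$. Since $\Theta(r)\le r$ for $r\le1$, the measure $\m$ is quasi-Radon with $\Sm=S$.

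\emph{Step 4: the local condition.}
Let $F_k$ be the smooth complete Finsler structure obtained by keeping only the perturbations over $I_0,\dots,I_k$ and their reflections. Then $F_k/F\to1$ uniformly. Choose $r_k\downarrow0$ smaller than the values of $r$ on $\mathcal N_0\cup\dots\cup\mathcal N_k$. Let $\Theta_k$ be smooth, positive, convex and nondecreasing on $[0,\infty)$, constant near $0$ and equal to $\Theta$ on $[r_k,\infty)$. Put $\m_k=\Theta_k(r)^{N-3}\Leb^3$. By Step 3, $(\R^3,F_k,\m_k)$ has $\Ric_N\geq0$.

Let $\mu_0,\mu_1$ be test measures supported in a common set of diameter less than $1$. Apply Ohta's theorem to them in $(\R^3,F_k,\m_k)$. A subsequence of the resulting plans converges to an optimal geodesic plan $\ppi$ for $\di$. On each compact subset of $\R^3\setminus S$ we have $\m_k=\m$ for large $k$. By weak compactness in $L^{1-1/N}$, it follows that $\mu_t|_{\R^3\setminus S}=\rho_t\m$ with
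\[
\int\rho_t^{1-1/N}\de\m\le(1-t)S_{N,\m}(\mu_0)+tS_{N,\m}(\mu_1).
\]
It remains to prove that $\mu_t(S)=0$ for each $t\in(0,1)$.

A geodesic that is tangent to the plane $\{y_2=0\}$ at a point of $S$ stays in $S$ as long as it is in the slab. If its endpoints lie outside $S$, its length is therefore at least $1$. So, by Step 2, every $\gamma\in\supp\ppi$ with $\gamma_t\in S$ is near time $t$ a straight segment transversal to this plane. Its slope exceeds some $\delta_k$. Hence, for small $\eps$, $F$ is Euclidean along all segments close to $\gamma|_{[t-\eps,t+\eps]}$.

Suppose $\mu_t(S)>0$. Then we can find $\eps>0$, open sets $V_-\subset\R^3\setminus S$ and $V_+$, and a set $\Gamma$ of positive $\ppi$-measure, as follows. The norm $F$ is Euclidean along every segment from $V_-$ to $V_+$. Every $\gamma\in\Gamma$ is such a segment on $[t-\eps,t+\eps]$, with $\gamma_t\in S$. On $V_-\times V_+$ the distance $\di$ is at most the Euclidean one, with equality at the pairs $(\gamma_{t-\eps},\gamma_{t+\eps})$, $\gamma\in\Gamma$. So the restriction of $\ppi_\Gamma$ to $[t-\eps,t+\eps]$ is also optimal for the Euclidean distance. Its initial marginal is absolutely continuous, hence so is its midpoint, by McCann's theorem \cite{McCann}. This contradicts $\Leb^3(S)=0$.

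We have shown that $\CDloc(0-,N)$ holds and that all pairs at distance less than $1$ are good. Lemma \ref{lem:glue} and Theorem \ref{thm:sharp} now give (ii).

\emph{Step 5: failure of the global condition.}
Let $\mu_0$ and $\mu_1$ be the normalized Lebesgue measures on $[-2,-1]\times C$ and $[2,3]\times C$. They are test measures. Moving along the flow lines shows that $W_2(\mu_0,\mu_1)\le4$. For any $\ppi\in\OptGeo(\mu_0,\mu_1)$ we have $\ell(\gamma)\geq|x(\gamma_1)-x(\gamma_0)|$, and the mean of $x(\gamma_1)-x(\gamma_0)$ is $4$. Hence $\ell(\gamma)=x(\gamma_1)-x(\gamma_0)=4$ for a.e.\ $\gamma$. Such a geodesic follows a flow line issuing from $C$, so $\gamma_{1/2}\in[0,1]\times E\subset S$. This proves (iii).
\end{proof}

\end{document}
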